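\documentclass[12pt,oneside,english]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\PSH}{{\rm PSH}}
\newcommand{\one}{\mathbf{1}}
\numberwithin{equation}{section}

\subjclass[2020]{32W20, 32U05, 32U40}
\keywords{Monge-Amp\`ere equations, Hermitian manifolds, prescribed singularities, domination principle}

\begin{document}

\title[Admissible singularity types]{Admissible singularity types for Monge-Amp\`ere equations on compact Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

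\begin{abstract}
Let $\theta$ be an arbitrary smooth real $(1,1)$-form on a compact complex manifold. We determine the singularity types in which the equation $(\theta+dd^cu)^n=e^{\lambda u}f\omega^n$ has exactly one solution for all $\lambda>0$ and all densities $f\in L^p$, $p>1$. They are the model types that satisfy a weak form of bigness. This replaces the sufficient conditions of Alehyane--Lu--Salouf by a necessary and sufficient one. In each dimension $n\geq3$ we construct a semipositive form that meets the criterion, although it is not big and its lower volume is zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

On a compact K\"ahler manifold, the complex Monge-Amp\`ere equation was solved by Yau \cite{Yau} for smooth data and by Ko\l odziej \cite{Kol} for densities in $L^p$, $p>1$. Darvas, Di Nezza and Lu \cite{DDL} showed that one may prescribe any model singularity type of positive mass for the solution. We study this problem for reference forms that need not be closed.

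Let $(X,\omega)$ be a compact connected Hermitian manifold of dimension $n$, let $\theta$ be a smooth real $(1,1)$-form, and fix $\phi\in\PSH(X,\theta)$. We write $u\preceq\phi$ if $u\leq\phi+C$ for some constant $C$, and $u\simeq\phi$ if also $\phi\preceq u$. A \emph{density} is a function $f\geq0$ that lies in $L^p(X)$ for some $p>1$ and has positive integral. We look for $\theta$-psh solutions of
\begin{align}
(\theta+dd^cu)^n&=e^{\lambda u}f\omega^n, & u&\simeq\phi, \label{MA}\\
(\theta+dd^cu)^n&=cf\omega^n, & u&\simeq\phi. \label{MA0}
\end{align}
The left-hand side is the non-pluripolar measure, $\lambda>0$ is given, and $c>0$ is an unknown.

Some terminology is needed to describe what is known. The potential $\phi$ has \emph{model singularities} if $P_\theta[\phi]\simeq\phi$, where
$$P_\theta[\phi]=\big(\sup\{u\in\PSH(X,\theta): u\leq0,\ u\preceq\phi\}\big)^*.$$
We call $\phi$ \emph{big} if $\theta+dd^c\psi\geq\delta\omega$ for some $\delta>0$ and some $\theta$-psh $\psi\leq\phi$. The form $\theta$ is big if it has a big potential. The \emph{lower volume} is
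$$v_{-,\phi}(\theta)=\inf\Big\{\int_X(\theta+dd^cu)^n: u\in\PSH(X,\theta),\ u\simeq\phi\Big\},$$
written $v_-(\theta)$ when $\theta\geq0$ and $\phi=0$.

The case of a Hermitian form $\theta$ and $\phi=0$ goes back to Tosatti--Weinkove \cite{TW} and Ko\l odziej--Nguyen \cite{KN}. Guedj and Lu found bounded solutions when $\theta$ is semipositive and either big or of positive lower volume; see \cite{GL23} and \cite[Theorem B]{DZZ}. Big forms with $\phi$ of minimal singularities are treated in \cite{BGL}, and in \cite{DZZ} for Orlicz densities.

The closest result to ours is due to Alehyane, Lu and Salouf \cite[Theorem B]{ALS}. They solve \eqref{MA} and \eqref{MA0} when $\theta$ is semipositive and big, $\phi=P_\theta[\phi]$, and some $\varepsilon\theta$-psh function $\phi_\varepsilon$ lies below $\phi$, with $0<\varepsilon<1$. Such a $\phi$ is big: take $\psi=\phi_\varepsilon+(1-\varepsilon)\rho$, where $\rho\leq0$ and $\theta+dd^c\rho\geq\delta\omega$.

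Li \cite[Corollary 1.1]{Li} allows any big $\theta$ and any $\phi=P_\theta[\phi]$ with $v_{-,\phi}(\theta)>0$. He assumes that the Monge-Amp\`ere masses of bounded $\omega$-psh functions are bounded above and bounded away from zero, and asks whether the upper bound can be dropped. That bound does not hold on every manifold \cite{XZ}.

Each of these results rests on bigness or on a positive lower volume. It turns out that neither is necessary. The exact condition is the following.

\begin{definition}\label{def}
A \emph{barrier} for $\phi$ is a pair $(\psi,h)$, where $\psi\leq\phi$ and $\psi-h$ are $\theta$-psh, $h\geq0$, and
$$\theta+dd^c\psi\geq h\,\omega.$$
We say that $\phi$ is \emph{almost big} if it has a barrier such that
\begin{itemize}
\item[(A1)] $1/h\in L^q(X)$ for every $q<+\infty$;
\item[(A2)] $1/h$ is bounded on $\{\psi\geq\phi-t\}$ for every $t>0$.
\end{itemize}
\end{definition}

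Here $h$ is a difference of two $\theta$-psh functions, and statements about it are understood outside their poles. Bigness is the case where $h$ is a positive constant. Our main result is an equivalence, with no hypothesis on $X$ or $\theta$.

\begin{thmA}[Theorems \ref{thm:main} and \ref{thm:zero}]
The following are equivalent.
\begin{itemize}
\item[(i)] For every $\lambda>0$ and every density $f$, equation \eqref{MA} has exactly one solution.
\item[(ii)] $\phi$ has model singularities and is almost big.
\end{itemize}
If they hold, then for every density $f$ there is exactly one $c>0$ for which \eqref{MA0} has a solution.
\end{thmA}

The two conditions in Definition \ref{def} play separate roles. Condition (A1) is equivalent to the existence of subsolutions for all densities (Theorem \ref{thm:sub}). For model singularities, (A2) is equivalent to the domination principle (Theorem \ref{thm:dom}).

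The next result shows that the criterion covers both kinds of hypotheses used earlier. It contains \cite[Theorem B]{ALS} and answers Li's question.

\begin{thmB}[Theorem \ref{thm:cases} and Corollary \ref{cor:model}]
Assume that $\phi$ has model singularities, and that $\phi$ is big or $v_{-,\phi}(\theta)>0$. Then all the assertions of Theorem A hold. They also hold for $\phi=P_\theta[u]$, where $u$ is any almost big potential.
\end{thmB}

The criterion is strictly weaker than these hypotheses, even for Hermitian reference forms.

\begin{thmC}[Theorem \ref{thm:example}]
For every $n\geq3$ there is a compact complex $n$-fold that carries:
\begin{itemize}
\item a semipositive form $\theta$, not big and with $v_-(\theta)=0$, for which $\phi=0$ is almost big, so that \eqref{MA} and \eqref{MA0} have bounded solutions;
\item a Hermitian form $\theta'$ and a $\theta'$-psh function $\phi$ with analytic singularities that satisfies (ii), although it is not big and $v_{-,\phi}(\theta')=0$.
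\end{itemize}
\end{thmC}

The necessity of (ii) requires producing strictly positive currents from Monge-Amp\`ere mass, with no global mass bound. The key step is Proposition \ref{prop:step}. It raises a given potential $u$ by at most $\delta$, and gains strict positivity outside a set of $\theta_u^n$-measure $O(\delta)$ in each region $\{\phi>-t\}$. This can be seen as an envelope version of the inequality behind the bigness criteria of Chiose \cite{Chi} and Popovici \cite{Pop}. Iterating it in two different ways gives (A1) and (A2).

The equivalence between (A2) and the domination principle is analogous to the Ahlfors--Khas'minskii duality \cite{MP}. For sufficiency we use Perron's method, and we localize the envelope argument by which \cite{GL22,ALS} prove domination principles.

We treat only $L^p$ densities, and we make no claim about uniqueness of the function $u$ in \eqref{MA0}. We also leave open whether almost big implies big on surfaces, or for closed forms on non-K\"ahler manifolds. The latter is a question of Demailly--P\u aun type \cite{DP}.

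Section \ref{sec:np} collects pluripotential tools. Section \ref{sec:big} studies barriers and the domination principle, and Section \ref{sec:sub} deals with subsolutions. Theorems A and B are proved in Section \ref{sec:eq}, and Theorem C in Section \ref{sec:ex}.

\section{Non-pluripolar Monge-Amp\`ere measures}\label{sec:np}

We put $dd^c=\frac i\pi\partial\bar\partial$. Definition \ref{def} depends only on the singularity type of $\phi$. It does not depend on $\omega$ either, since $h$ may be replaced by $\varepsilon h$ with $0<\varepsilon\leq1$. We therefore assume $\phi\leq0$ and $\theta\leq\omega$.

Let $|E|$ denote the measure of $E$ for the probability measure proportional to $\omega^n$. We also use this measure for $L^p$ norms. Skoda's uniform integrability theorem gives a constant $C$ with
\begin{equation}\label{skoda}
\int_Xe^{(\sup_Xu-u)/C}\omega^n\leq C\qquad\text{for all }u\in\PSH(X,\omega).
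\end{equation}
The abbreviation q.e.\ means outside a pluripolar set. An inequality between quasi-psh functions that holds a.e.\ on a plurifine open set holds everywhere on that set.

\subsection{Quasi-plurisubharmonic functions}

For a smooth real $(1,1)$-form $\alpha$ and a bounded quasi-psh $u$, we define $\alpha_u^n=(\alpha+dd^cu)^n$ by expanding and using Bedford--Taylor theory. If $u$ is any $\alpha$-psh function, $\alpha_u^n$ is the positive measure that vanishes on $\{u=-\infty\}$ and equals $\alpha^n_{\max(u,-t)}$ on $\{u>-t\}$. It is $\sigma$-finite and charges no pluripolar set.

We use the following standard properties; see \cite{BT87}, \cite[Theorem 4.26]{GZ}, \cite[Lemma 1.2]{GL22} and \cite[\S2]{BGL}. They are local. They reduce to bounded potentials and a Hermitian form: choose a smooth $q$ with $\alpha+dd^cq>0$ and replace $u$ by $\max(u,q-t)$.
\begin{itemize}
\item[(P1)] If $u=v$ on a plurifine open set, then $\alpha_u^n=\alpha_v^n$ there. If $u$ is $\alpha$-psh and $v$ is $\beta$-psh, then $(\alpha+\beta)^n_{u+v}\geq\alpha_u^n+\beta_v^n$.
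\item[(P2)] For $\alpha$-psh $u,v$ we have $\alpha^n_{\max(u,v)}\geq\one_{\{u\geq v\}}\alpha_u^n+\one_{\{u<v\}}\alpha_v^n$. Hence, if $u\leq v$ on a plurifine open set $O$, then $\alpha_u^n\leq\alpha_v^n$ on $O\cap\{u=v\}$.
\item[(P3)] Let $u_j$ be a monotone sequence of $\alpha$-psh functions converging a.e.\ to an $\alpha$-psh $u$, with $u_j\geq v$ for a fixed quasi-psh $v$. Then $\int\gamma\,\alpha_{u_j}^n\to\int\gamma\,\alpha_u^n$ for every bounded, quasi-continuous, compactly supported $\gamma$ that vanishes on $\{v\leq-t\}$ for some $t$.
\end{itemize}

We also use three theorems on Hermitian forms.
\begin{itemize}
\item[(H1)] For every density $f$ there are $c>0$ and a bounded $\omega$-psh $w$ with $\omega_w^n=cf\omega^n$ \cite[Theorem 0.1]{KN}.
\item[(H2)] If $u,v$ are bounded and $\omega$-psh, $0\leq c<1$, and $\omega_u^n\leq c\,\omega_v^n$ on $\{u<v\}$, then $u\geq v$ \cite[Proposition 2.8]{GL22}.
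\item[(H3)] If $g$ is bounded and quasi-continuous, its $\omega$-psh envelope $w$ is bounded, $w\leq g$ q.e., and $\omega_w^n$ is carried by $\{w=g\}$ \cite[Theorem 2.3]{GL22}.
\end{itemize}

The first lemma is a form of Kato's inequality.

\begin{lemma}\label{lem:kato}
Let $u_1,u_2$ be quasi-psh on an open set, with $\theta+dd^cu_i\geq h_i\omega$ and $h_i\in L^1_{\rm loc}$. Then
$$\theta+dd^c\max(u_1,u_2)\geq\big(\one_{\{u_1>u_2\}}h_1+\one_{\{u_1\leq u_2\}}h_2\big)\omega.$$
\end{lemma}

\begin{proof}
Let $\chi$ be smooth and convex with $0\leq\chi'\leq1$. For smooth $a,b$,
$$dd^c\big(b+\chi(a-b)\big)\geq\chi'(a-b)\,dd^ca+(1-\chi'(a-b))\,dd^cb.$$
Apply this to local mollifications of $u_1,u_2$. The mollifications of $h_i\omega-\theta$ converge in $L^1_{\rm loc}$, so in the limit
$$\theta+dd^c\big(u_2+\chi(u_1-u_2)\big)\geq\big(\chi'h_1+(1-\chi')h_2\big)\omega,$$
with $\chi'$ evaluated at $u_1-u_2$. Now let $\chi(s)\to\max(s,0)$ with $\chi'\nearrow\one_{(0,+\infty)}$.
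\end{proof}

The next estimate is our substitute for the invariance of the total mass.

\begin{lemma}\label{lem:lip}
Let $L\geq1$ and let $\alpha$ be a smooth real $(1,1)$-form with $\|\alpha\|_{C^2}\leq L$. If $a,b,\chi$ are $L\omega$-psh with values in $[-L,L]$, then
$$\Big|\int_X\chi\,(\alpha_a^n-\alpha_b^n)\Big|\leq C L^n\|a-b\|_\infty,$$
where $C$ depends only on $(X,\omega)$.
\end{lemma}

\begin{proof}
Dividing $\alpha,a,b,\chi$ by $L$, we may assume $L=1$. Expand
$$\alpha_a^n-\alpha_b^n=dd^c(a-b)\wedge\sum_j\alpha_a^j\wedge\alpha_b^{n-1-j}$$
and use a partition of unity. It suffices to bound integrals $\int\chi g\,dd^c(a-b)\wedge S$ over a chart. Here $g$ is real, smooth, compactly supported and bounded in $C^2$. The current $S$ is the product of a constant positive form and of $dd^c$'s of uniformly bounded psh functions.

The square of a bounded nonnegative quasi-psh function is quasi-psh. By polarization, $\chi g$ is thus a difference of uniformly bounded psh functions on the chart. The integral equals $\int(a-b)\,dd^c(\chi g)\wedge S$, and the Chern--Levine--Nirenberg inequality concludes.
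\end{proof}

\subsection{Envelopes of subsolutions}

Fix $\lambda\geq0$ and $0\leq f\in L^p$, $p>1$, possibly zero. A $\theta$-psh function $v$ is a \emph{subsolution} if $\theta_v^n\geq e^{\lambda v}f\omega^n$. By (P2) and (P3), subsolutions are stable under maxima, and under monotone limits that are $\theta$-psh.

\begin{prop}\label{prop:perron}
Let $w$ be a minimum of finitely many quasi-psh functions on $X$, and assume that some subsolution $v_0$ satisfies $v_0\leq w$. Then there is a largest subsolution $u\leq w$, and
$$\theta_u^n=e^{\lambda u}f\omega^n\quad\text{on }\{u<w\}.$$
\end{prop}

For $f=0$ the function $u$ is the envelope $P_\theta(w)$, and the proposition says that its measure is carried by the contact set. The proof uses the local Dirichlet problem.

\begin{lemma}\label{lem:dir}
Let $B$ be a coordinate ball and $\varphi\in C(\partial B)$. There is a $\theta$-psh $g\in C(\bar B)$ with $\theta_g^n=e^{\lambda g}f\omega^n$ in $B$ and $g=\varphi$ on $\partial B$. Every subsolution $v$ in $B$ with $\limsup v\leq\varphi$ at $\partial B$ satisfies $v\leq g$.
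\end{lemma}

\begin{proof}
Adding the $dd^c$ of a smooth function makes $\theta$ Hermitian near $\bar B$. For $\lambda=0$, existence is then \cite[Theorem 4.2]{KN}. The solution depends continuously on $f\in L^p$ in the uniform norm \cite[Theorem 4.1]{KN}. The comparison principle for bounded functions is \cite[Corollary 3.4]{KN}.

For $\lambda>0$, let $g_+$ and $g_-$ be the solutions with right-hand sides $0$ and $e^{\lambda\max g_+}f\omega^n$. The $\theta$-psh functions between $g_-$ and $g_+$ form a compact convex subset of $L^1(B)$. Sending $v$ to the solution with right-hand side $e^{\lambda v}f\omega^n$ is a continuous self-map of this set. Schauder's theorem gives $g$.

The last assertion is the comparison principle for $g$ and $\max(v,g)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perron}]
Choose continuous functions $w_k\searrow w$. Let $u_k$ be the regularized supremum of the subsolutions below $w_k$. By Choquet's lemma it is itself a subsolution below $w_k$.

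Let $x\in\{u_k<w_k\}$. Choose a smooth $q$ near $x$ with $dd^cq\geq\theta$, and then a ball $B$ around $x$ such that
$$\sup_{\bar B}(u_k+q)<\inf_{\bar B}(w_k+q).$$
Take continuous $\varphi_j\searrow u_k$ on $\partial B$ with $\varphi_j+q\leq\inf_{\bar B}(w_k+q)$, and let $g_j$ be given by Lemma \ref{lem:dir}. Then $u_k\leq g_{j+1}\leq g_j$. Also $g_j\leq w_k$, by the maximum principle for the psh function $g_j+q$.

By (P3), $g=\lim g_j$ solves the equation in $B$. Moreover $\limsup g\leq u_k$ at $\partial B$. So the function equal to $g$ in $B$ and to $u_k$ elsewhere is $\theta$-psh. It is a subsolution because $f\omega^n$ does not charge $\partial B$. Hence $u_k=g$ in $B$, and $u_k$ solves the equation on $\{u_k<w_k\}$.

The $u_k$ decrease to a subsolution $u$ with $v_0\leq u\leq w$, which is clearly the largest one. For $k\geq l$, the function $u_k$ solves the equation on $\{u_l<w\}$. Apply (P3) to continuous multiples of $\min((w-u_l)^+,1)\min((v_0+t)^+,1)$. This shows that $u$ solves the equation on $\{u_l<w\}$, and these sets exhaust $\{u<w\}$.
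\end{proof}

\subsection{Model potentials}

By definition, $\phi$ has model singularities if and only if there is $C_0$ such that
\begin{equation}\label{model}
u\leq\phi+\sup_Xu+C_0\qquad\text{for all $\theta$-psh }u\preceq\phi.
\end{equation}

\begin{lemma}\label{lem:P}
If $u\in\PSH(X,\theta)$ and $\varphi=P_\theta[u]$, then $\theta_\varphi^n$ vanishes on $\{\varphi<0\}$.
\end{lemma}

\begin{proof}
Assume $u\leq0$. The functions $u_j=P_\theta(\min(u+j,0))\geq u$ increase a.e.\ to $\varphi$. By Proposition \ref{prop:perron}, $\theta_{u_j}^n$ vanishes on $\{u>-t\}\cap\{\varphi<0\}$ for $j\geq t$. Apply (P3) and let $t\to+\infty$.
\end{proof}

\section{Almost big potentials}\label{sec:big}

\subsection{Properties of barriers}

Let $(\psi_j,h_j)$ be barriers. Choose $a_j>0$ with $\sum a_j=1$ and $\sum a_j\|\psi_j-h_j\|_{L^1}<+\infty$. The series $\psi=\sum a_j\psi_j$ and $h=\sum a_jh_j$ converge in $L^1$ and define a barrier, with
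\begin{equation}\label{sum}
h\geq a_jh_j\qquad\text{and}\qquad\psi-\phi\leq a_j(\psi_j-\phi).
\end{equation}
Consequently, (A1) can be checked with a different barrier for each $q$. Moreover, $\phi$ is almost big as soon as one barrier satisfies (A1) and another satisfies (A2).

The requirement that $\psi-h$ be $\theta$-psh is used through the following lemma.

\begin{lemma}\label{lem:local}
Let $(\psi,h)$ be a barrier and $\delta>0$. Up to a pluripolar set, $\{h>\delta\}$ is a countable union of plurifine open sets $O$ with the following property: $\psi$ agrees on $O$ with a $(\theta-\delta\omega)$-psh function defined on a ball containing $O$.
\end{lemma}

\begin{proof}
Let $q\geq0$ be smooth on a ball $B$, with $dd^cq\geq\delta\omega$. By Lemma \ref{lem:kato},
$$\rho=\max\big(\psi,(\psi-h)+\delta+q\big)$$
satisfies $\theta+dd^c\rho\geq\delta\omega$. It equals $\psi$ on $O=B\cap\{h>\delta+q\}$. Now use a countable family of pairs $(B,q)$ such that every point lies in balls with $\sup_Bq$ arbitrarily small.
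\end{proof}

\subsection{Positivity from Monge-Amp\`ere mass}

\begin{prop}\label{prop:step}
There are constants $0<\kappa\leq1$ and $C$, depending only on $(X,\omega,\theta)$, with the following property. For every $\theta$-psh $u\simeq\phi$ and every $0<\delta<1$, there is a $\theta$-psh $v$ such that
$$u\leq v\leq u+\delta,\qquad\theta+dd^cv\geq\kappa(v-u)\,\omega,$$
and, whenever $M,t\geq1$ and $|u-\phi|\leq M$,
\begin{equation}\label{step}
\int_{\{v<u+\delta/2\}\cap\{\phi>-t\}}\theta_u^n\leq C(M+t)^n\delta.
\end{equation}
\end{prop}

\begin{proof}
Choose finitely many open sets $B_i'\Subset B_i$, with the $B_i'$ covering $X$. Choose $\kappa\in(0,1]$ and smooth functions $g_i,q_i$ on $X$ such that:
\begin{itemize}
\item $-1\leq g_i\leq0$, with $g_i=0$ on $B_i'$ and $g_i=-1$ outside $B_i$;
\item $-1/2\leq q_i\leq0$, with $dd^cq_i\geq\kappa\omega$ on $B_i$.
\end{itemize}
Set $w_i=u+\delta g_i$ and $\varphi_i=P_\theta(w_i)$, so that $u-\delta\leq\varphi_i\leq w_i$. Define
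$$v=\max\Big(u,\ \max_i(\varphi_i+\delta q_i+\delta)\Big).$$
Then $u\leq v\leq u+\delta$. The $i$-th term is at most $u$ outside $B_i$. Hence Lemma \ref{lem:kato} gives
$$\theta+dd^cv\geq\kappa\delta\one_{\{v>u\}}\omega\geq\kappa(v-u)\omega.$$
On $B_i'\cap\{\varphi_i=w_i\}$ we have $v\geq u+\delta/2$. It remains to bound the $\theta_u^n$-measure of $\{\varphi_i<w_i\}\cap\{\phi>-t\}$. We drop the index $i$.

Fix $K$ with $K\omega+dd^cg\geq0$ and put $\alpha=\theta+K\delta\omega$. Both $\varphi$ and $w$ are $\alpha$-psh, and $\alpha_w^n\geq\theta_u^n$. Let $\chi=\max(\phi+t+1,0)$ and $L=M+t+2$. On $\{\chi>0\}$, the functions $\varphi$ and $w$ coincide with their truncations at level $-L$. These truncations differ by at most $\delta$. Lemma \ref{lem:lip} yields
$$\int_X\chi\,\alpha_w^n\leq\int_X\chi\,\alpha_\varphi^n+CL^n\delta.$$
By (P2), $\alpha_\varphi^n\leq\alpha_w^n$ on $\{\varphi=w\}$. Subtracting the integrals over this set, which are finite, we get
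$$\int_{\{\varphi<w\}}\chi\,\theta_u^n\leq\int_{\{\varphi<w\}}\chi\,\alpha_\varphi^n+CL^n\delta.$$
On $\{\varphi<w\}$ we have $\theta_\varphi^n=0$ by Proposition \ref{prop:perron}. There,
$$\alpha_\varphi^n=\alpha_\varphi^n-\theta_\varphi^n\leq nK\delta\,\omega\wedge\alpha_\varphi^{n-1}.$$
The Chern--Levine--Nirenberg inequality for the truncation of $\varphi$ gives $\int_X\chi\,\omega\wedge\alpha_\varphi^{n-1}\leq CL^n$. Since $\chi\geq1$ on $\{\phi>-t\}$, this proves \eqref{step}.
\end{proof}

\subsection{The domination principle}

\begin{theorem}\label{thm:dom}
Consider the following properties, in which all functions are $\theta$-psh.
\begin{itemize}
\item[(a)] Some barrier for $\phi$ satisfies {\rm(A2)}.
\item[(b)] If $u,v\simeq\phi$, $0\leq c<1$, and $\theta_u^n\leq c\,\theta_v^n$ on $\{u<v\}$, then $u\geq v$.
\item[(c)] $\theta_u^n\neq0$ for every $u\simeq\phi$.
\end{itemize}
Then {\rm(a)}$\Rightarrow${\rm(b)}$\Rightarrow${\rm(c)}. If $\phi$ has model singularities, the three are equivalent.
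\end{theorem}

Property (c) is the relative version of the non-collapsing condition of \cite{GL22}. We start with a minimum principle that needs strict positivity only locally.

\begin{lemma}\label{lem:min}
Let $u,v\in\PSH(X,\theta)$, $0<\eta\leq1$ and $\delta>0$. Let $g\leq0$ be bounded and quasi-continuous. Assume that, up to a pluripolar set, $\{g<0\}$ is a countable union of plurifine open sets $O$ on which
$$\theta_u^n\leq(1-\eta)^n\theta_v^n\qquad\text{and}\qquad g=u-(1-\eta)v-\eta\rho,$$
where $\rho$ is $(\theta-\delta\omega)$-psh on an open set containing $O$. Then $g=0$ q.e.
\end{lemma}

\begin{proof}
Let $w$ be the $\eta\delta\omega$-psh envelope of $g$, and put $\nu=(\eta\delta\omega+dd^cw)^n$. The function $a=(1-\eta)v+\eta\rho+w$ is $\theta$-psh near $O$. On $O$ it satisfies $a\leq u$, with equality where $w=g$. By (P1) and (P2), on $O\cap\{w=g\}$ we have
$$(1-\eta)^n\theta_v^n+\nu\leq\theta_a^n\leq\theta_u^n\leq(1-\eta)^n\theta_v^n.$$
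These measures are $\sigma$-finite, so $\nu$ vanishes on $O\cap\{w=g\}$. By (H3), $\nu$ therefore vanishes on $\{w<0\}$. Then (H2) gives $w\geq0$, and $g\geq0$ q.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dom}]
(a)$\Rightarrow$(b). Subtracting a constant from $\psi$, we may assume $\psi\leq v$. Let $\eta\in(0,1)$ satisfy $(1-\eta)^n\geq c$, and put
$$G=u-(1-\eta)v-\eta\psi\geq\eta(\phi-\psi)-C.$$
Then $\min(G,0)$ is bounded, and $\{G<0\}\subset\{u<v\}\cap\{\psi>\phi-C/\eta\}$. By (A2), there is $\delta>0$ such that $h>\delta$ q.e.\ on this set. Lemmas \ref{lem:local} and \ref{lem:min} give $G\geq0$ q.e. Letting $\eta\to0$ gives $u\geq v$.

(b)$\Rightarrow$(c). If $\theta_u^n=0$, then (b) with $v=u+1$ is a contradiction.

(c)$\Rightarrow$(a), assuming \eqref{model}. Choose a sequence $\delta_k\in\{2^{-j}:j\geq1\}$ that takes each value infinitely often. Put $u_0=\phi$. Let $u_k$ be the function given by Proposition \ref{prop:step} for $u_{k-1}$ and $\delta_k$. The sequence $(u_k)$ increases, and $m_k:=\sup_X(u_k-\phi)\leq k$.

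We claim that $m_k\to+\infty$. Otherwise $m_k\leq M$ for some $M\geq1$, and $u_k$ increases q.e.\ to a $\theta$-psh $V\simeq\phi$. Fix $t\geq1$ and let $\gamma=\min((\phi+t)^+,1)$. For $l<k$ we have $u_k-u_{k-1}\leq V-u_l$, so \eqref{step} gives
$$\int_X\gamma\,\theta_{u_{k-1}}^n\leq C(M+t)^n\delta_k+\frac2{\delta_k}\int_X\gamma\,(V-u_l)\,\theta_{u_{k-1}}^n.$$
Let $k\to+\infty$ along the indices where $\delta_k$ equals a fixed $\delta$, using (P3). Then let $l\to+\infty$, and finally $\delta\to0$. We obtain $\int\gamma\,\theta_V^n=0$ for every $t$, contrary to (c). This proves the claim.

The average $\bar u_k=(u_1+\dots+u_k)/k$ satisfies $\theta+dd^c\bar u_k\geq\kappa k^{-1}(u_k-\phi)\omega$. For $k\geq2$ set
$$\psi_k=\Big(1-\frac1k\Big)u_k+\frac1k\bar u_k-m_k,\qquad h_k=\frac{\kappa}{k^2}(u_k-\phi).$$
Up to a constant, $\psi_k-h_k$ is a convex combination of $u_k$, $\bar u_k$ and $\phi$. Also
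$$u_k-m_k-1\leq\psi_k\leq u_k-m_k\leq\phi,\qquad 0\leq h_k\leq1.$$
So $(\psi_k,h_k)$ is a barrier. By \eqref{model}, $\sup_Xu_k\geq m_k-C_0$. Hence the $\psi_k-h_k$ are bounded in $L^1$.

Choose $k_j$ with $m_{k_j}\geq4^j$, and let $(\psi,h)=\sum_{j\geq1}2^{-j}(\psi_{k_j},h_{k_j})$. Given $t$, take $j$ with $2^j\geq t+1$. On $\{\psi\geq\phi-t\}$, the second inequality in \eqref{sum} gives $u_{k_j}-\phi\geq4^j-2^jt\geq1$. Thus $h\geq2^{-j}\kappa k_j^{-2}$ on this set, which is (A2).
\end{proof}

\begin{corollary}\label{cor:comp}
Assume that some barrier satisfies {\rm(A2)}. Let $\lambda>0$ and $u,v\simeq\phi$, with $\theta_u^n\leq e^{\lambda u}f\omega^n$ and $\theta_v^n\geq e^{\lambda v}f\omega^n$. Then $v\leq u$.
\end{corollary}

\begin{proof}
For $s>0$ we have $\theta_u^n\leq e^{-\lambda s}\theta_v^n$ on $\{u<v-s\}$. Hence $u\geq v-s$.
\end{proof}

\begin{corollary}\label{cor:model}
If $u$ is almost big, then $\varphi=P_\theta[u]$ is almost big and $P_\theta[\varphi]=\varphi$.
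\end{corollary}

\begin{proof}
We may assume $u\leq\varphi$. A barrier for $u$ is then a barrier for $\varphi$, and (A1) and (A2) persist. Let $v\leq0$ be $\theta$-psh with $v\preceq\varphi$. By Lemma \ref{lem:P}, $\theta_\varphi^n=0$ on $\{\varphi<\max(v,\varphi)\}$. Theorem \ref{thm:dom} gives $v\leq\varphi$.
\end{proof}

\section{Existence of subsolutions}\label{sec:sub}

In this section $\phi$ need not have model singularities.

\begin{theorem}\label{thm:sub}
The following are equivalent.
\begin{itemize}
\item[(a)] Some barrier for $\phi$ satisfies {\rm(A1)}.
\item[(b)] For every density $f$ there are $c>0$ and a $\theta$-psh $u\simeq\phi$ with $\theta_u^n\geq cf\omega^n$.
\item[(c)] The same holds with $u\preceq\phi$ in place of $u\simeq\phi$.
\end{itemize}
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(b). For $k\geq1$ consider the increasing plurifine open sets
$$O_k=\{h>2^{1-k}\}\cap\{\psi>1-k^2\}.$$
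By (A1) and \eqref{skoda}, $|X\setminus O_k|=O(2^{-Nk})$ for every $N$. Let $k(x)$ be the least $k$ with $x\in O_k$. Then $4^{nk(\cdot)}$ lies in every $L^q$, so $F=4^{nk(\cdot)}f$ is a density.

Apply (H1) to $F$, subtract a constant from the solution, and divide it by a large number. This gives an $\omega$-psh $w$ with $-1\leq w\leq0$ and $\omega_w^n\geq cF\omega^n$ for some $c>0$. Put
$$u_k=\max\big(\psi+2^{-k}w,\ (\psi-h)+2^{-k},\ \phi-k^2\big).$$
We have $\theta+dd^c(\psi+2^{-k}w)\geq(h-2^{-k})\omega$. Moreover $h>2^{-k}$ wherever the first term exceeds the second. So $u_k$ is $\theta$-psh by Lemma \ref{lem:kato}.

On $O_k$ we have $u_k=\psi+2^{-k}w$. Lemma \ref{lem:local} and (P1) give $\theta_{u_k}^n\geq2^{-nk}\omega_w^n$ there.

Since $\phi-k^2\leq u_k\leq\phi+1$, the function $u=\sum_{k\geq1}2^{-k}u_k$ is $\theta$-psh and $u\simeq\phi$. On $O_k$,
$$\theta_u^n\geq2^{-nk}\theta_{u_k}^n\geq4^{-nk}cF\omega^n.$$
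Taking $k=k(x)$ gives $\theta_u^n\geq cf\omega^n$.

The implication (b)$\Rightarrow$(c) is trivial. We prove (c)$\Rightarrow$(a) in three steps.

{\bf Step 1.} For each $p>1$ there is $A>0$ such that every density with $\|f\|_p\leq1$ admits a $\theta$-psh $u$ with
\begin{equation}\label{unif}
u\leq\phi,\qquad\sup_Xu\geq-A,\qquad\theta_u^n\geq A^{-1}f\omega^n.
\end{equation}
Otherwise, choose $f_j$ for which $A=4^j$ fails. Applying (c) to $\sum2^{-j}f_j$ gives one function $u\leq\phi$ with $\theta_u^n\geq c2^{-j}f_j\omega^n$ for all $j$. This is a contradiction for large $j$.

{\bf Step 2.} Fix an integer $N\geq1$, and $p>1$ with $N(1-1/p)\leq1/4$. We show that for every large $k$ there is a barrier $(\psi_k,h_k)$ with
\begin{equation}\label{scale}
\psi_k-h_k\geq\phi-k^2-1,\qquad\big|\{h_k<c_N2^{-k}\}\big|<2^{-Nk},
\end{equation}
where $c_N>0$ does not depend on $k$.

Start with $E_0=X$. Suppose that $E_{j-1}$ has been defined and $|E_{j-1}|\geq2^{-Nk}$. Let $u$ satisfy \eqref{unif} for $f=|E_{j-1}|^{-1/p}\one_{E_{j-1}}$, and put $u_j=\max(u,\phi-k^2)$. Let $v_j$ be given by Proposition \ref{prop:step} for $u_j$ and $\delta=2^{-k}$. Define
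$$E_j=E_{j-1}\cap\{v_j<u_j+2^{-k-1}\}.$$
On $\{u>-k^2\}$ we have $u_j=u$ and $\phi>-k^2$. So \eqref{step} with $M=t=k^2$, together with \eqref{skoda}, gives
$$|E_j|\leq Ck^{2n}2^{-k}|E_{j-1}|^{1/p}+Ce^{-k^2/C},$$
with $C$ independent of $j$ and $k$. By the choice of $p$, we have $|E_{j-1}|^{1/p}\leq2^{k/4}|E_{j-1}|$. Hence $|E_j|\leq2^{-k/2}|E_{j-1}|$ when $k$ is large.

The process thus stops at some $m\leq2N+1$ with $|E_m|<2^{-Nk}$. Set
$$\psi_k=\frac1m\sum_{j=1}^mv_j-1,\qquad h_k=\frac\kappa m\sum_{j=1}^m(v_j-u_j).$$
This is a barrier, and $h_k\geq\kappa2^{-k-1}/(2N+1)$ outside $E_m$. This proves \eqref{scale}.

{\bf Step 3.} Sum the barriers $(\psi_k,h_k)$, for $k$ large, with weights proportional to $2^{-k}$. The first inequality in \eqref{scale} ensures convergence. The resulting barrier satisfies $|\{h<c\,4^{-k}\}|\leq2^{-Nk}$ for all large $k$, with $c>0$ fixed. Hence $1/h\in L^q$ for $q<N/2$. As $N$ is arbitrary, \eqref{sum} gives (a).
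\end{proof}

\section{Monge-Amp\`ere equations with prescribed singularities}\label{sec:eq}

\subsection{The case $\lambda>0$}

\begin{theorem}\label{thm:main}
Equation \eqref{MA} has exactly one solution for every $\lambda>0$ and every density $f$ if and only if $\phi$ has model singularities and is almost big.
\end{theorem}

\begin{proof}
{\bf Sufficiency.} Uniqueness is Corollary \ref{cor:comp}. For existence we first bound the subsolutions from above. By (H1), choose a bounded $\omega$-psh $g\geq0$ with $\omega_g^n=c_0f\omega^n$. Put $g_\lambda=g+\lambda^{-1}\log c_0$.

Let $v$ be a subsolution and $s>0$. The function $v'=\max(v,g_\lambda)$ is bounded and $\omega$-psh. On $\{g_\lambda<v'-s\}$ it satisfies $\omega_{v'}^n\geq\theta_v^n\geq e^{\lambda s}\omega_g^n$. By (H2), $v'-s\leq g_\lambda$. Therefore
\begin{equation}\label{upper}
\sup_Xv\leq\sup_Xg+\lambda^{-1}\log c_0.
\end{equation}
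By \eqref{model}, there is $C_1$ such that every subsolution $v\preceq\phi$ satisfies $v\leq\phi+C_1$.

Theorem \ref{thm:sub} gives a $\theta$-psh $b\simeq\phi$ with $b\leq0$ and $\theta_b^n\geq af\omega^n$, where $a>0$. Then $b+\lambda^{-1}\log a$ is a subsolution. Let $u$ be the largest subsolution below $w=\phi+C_1+1$. We have $u\simeq\phi$ and $u\leq\phi+C_1$. So $u<w$ q.e., and Proposition \ref{prop:perron} shows that $u$ solves \eqref{MA}.

{\bf Necessity.} Let $f$ be a density. By \eqref{skoda}, $e^{-\lambda\phi}f$ is a density for small $\lambda>0$. The corresponding solution of \eqref{MA} satisfies $\theta_u^n=e^{\lambda(u-\phi)}f\omega^n\geq cf\omega^n$. By Theorem \ref{thm:sub}, some barrier satisfies (A1).

From now on take $\lambda=1$ and $f=1$, and let $u_*$ be the unique solution. Suppose that $v\leq w$ are $\theta$-psh, both $\simeq\phi$, with $\theta_v^n\geq e^v\omega^n$ and $\theta_w^n\leq e^w\omega^n$. We claim that
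\begin{equation}\label{between}
v\leq u_*\leq w.
\end{equation}
Indeed, the largest subsolution $u\leq w$ solves the equation on $\{u<w\}$. On $\{u=w\}$, (P2) gives $\theta_u^n\leq\theta_w^n\leq e^u\omega^n$. Hence $u$ is a solution, so $u=u_*$.

Taking $w=u_*+C$ in \eqref{between} shows that every subsolution $v\simeq\phi$ lies below $u_*$. Choose $b\simeq\phi$ with $b\leq0$ and $\theta_b^n\geq a\omega^n$. For any $\theta$-psh $\varphi\leq0$ with $\varphi\preceq\phi$, the function
$$v=\tfrac12\big(\max(\varphi,\phi)+b\big)+\log(2^{-n}a)$$
is $\simeq\phi$ and satisfies $\theta_v^n\geq2^{-n}a\,\omega^n\geq e^v\omega^n$. So $v\leq u_*$. This gives $\varphi\leq\phi+C$ with $C$ independent of $\varphi$. Thus $\phi$ has model singularities.

Finally, suppose that $V\simeq\phi$ and $\theta_V^n=0$. Apply \eqref{between} with $w=V-C$ and $v=u_*-C'$, where $C'$ is large. We get $u_*\leq V-C$ for every $C$, which is absurd. By Theorem \ref{thm:dom}, some barrier satisfies (A2). Hence $\phi$ is almost big.
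\end{proof}

\subsection{The case $\lambda=0$}

\begin{theorem}\label{thm:zero}
Assume that $\phi$ has model singularities and is almost big. For every density $f$ there is exactly one $c>0$ for which \eqref{MA0} has a solution.
\end{theorem}

\begin{proof}
If $u$ and $u'$ are solutions with constants $c<c'$, Theorem \ref{thm:dom} gives $u\geq u'+C$ for every $C$. So $c$ is unique.

As in \cite{ALS}, we obtain a solution by letting $\lambda\to0$. Let $u_j$ solve \eqref{MA} with $\lambda=1/j$. Put $v_j=u_j-\sup_Xu_j$ and $c_j=e^{\sup_Xu_j/j}$. By \eqref{upper}, $(c_j)$ is bounded above. With $a,b$ as in the sufficiency proof, $u_j\geq b+j\log a$. So $(c_j)$ is bounded away from zero. After extracting, $c_j\to c>0$, and $v_j\to v\in\PSH(X,\theta)$ in $L^1$ and a.e.

For $\varepsilon>0$ we can write
$$\theta_{v_j}^n=e^{\varepsilon v_j}f_j\omega^n,\qquad f_j=c_je^{(1/j-\varepsilon)v_j}f.$$
If $\varepsilon$ is small, \eqref{skoda} and H\"older's inequality show that $(f_j)$ is bounded in some $L^{r'}$ with $r'>1$. It converges a.e.\ to $f_\infty=ce^{-\varepsilon v}f$, hence in $L^r$ for a fixed $r\in(1,r')$. Extracting again, we may assume $\sum\|f_j-f_\infty\|_r<+\infty$.

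For large $j$, both $\sup_{k\geq j}f_k$ and $\inf_{k\geq j}f_k$ are densities. Let $U_j^-$ and $U_j^+$ be the respective solutions of \eqref{MA} with $\lambda=\varepsilon$. By Corollary \ref{cor:comp},
$$U_j^-\leq U_{j+1}^-\leq v_k\leq U_{j+1}^+\leq U_j^+\qquad(k>j).$$
By (P3), both monotone limits solve \eqref{MA} with $\lambda=\varepsilon$ and density $f_\infty$. They therefore coincide, and so they equal $v$. Hence $v\simeq\phi$ and $\theta_v^n=e^{\varepsilon v}f_\infty\omega^n=cf\omega^n$.
\end{proof}

\subsection{Bigness and positive lower volume}

\begin{theorem}\label{thm:cases}
Assume that $\phi$ has model singularities. If $\phi$ is big, or if $v_{-,\phi}(\theta)>0$, then $\phi$ is almost big.
\end{theorem}

\begin{proof}
The first case is immediate. In the second, Theorem \ref{thm:dom} gives (A2). It remains to verify condition (c) of Theorem \ref{thm:sub}. Replacing $\phi$ by $P_\theta[\phi]$, we may assume that $\theta_\phi^n$ vanishes on $\{\phi<0\}$, by Lemma \ref{lem:P}.

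Fix a density $f$, and $c>0$ with $c\int_Xf\omega^n<v_{-,\phi}(\theta)$. Put $\theta_j=\theta+\omega/j$. As a $\theta_j$-psh function, $\phi$ is big. By Theorem \ref{thm:sub} and Proposition \ref{prop:perron}, there is a largest $\theta_j$-psh $u_j\leq\phi$ with
$$(\theta_j+dd^cu_j)^n\geq ce^{u_j/j}f\omega^n.$$
It satisfies $u_j\simeq\phi$, and equality holds on $\{u_j<\phi\}$. Since $u_{j+1}\leq0$, it is a competitor at level $j$. So $(u_j)$ decreases.

Suppose that $\sup_Xu_j<0$. The function $\varphi=P_\theta(u_j)$ satisfies $\varphi\simeq\phi$, and $\theta_\varphi^n$ is carried by $\{\varphi=u_j\}$. We apply (P1) and (P2) to the two parts of this set.
\begin{itemize}
\item On $\{\varphi=u_j<\phi\}$ we have $\theta_\varphi^n\leq(\theta_j+dd^cu_j)^n\leq cf\omega^n$.
\item On $\{\varphi=u_j=\phi\}\subset\{\phi<0\}$ we have $\theta_\varphi^n\leq\theta_\phi^n=0$.
\end{itemize}
Thus $\int_X\theta_\varphi^n<v_{-,\phi}(\theta)$, a contradiction.

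Hence $\sup_Xu_j=0$ for all $j$, and $u=\lim u_j\leq\phi$ is $\theta$-psh. By (P3), $(\theta_l+dd^cu)^n\geq ce^{u/l}f\omega^n$ for every $l$. Letting $l\to+\infty$ gives $\theta_u^n\geq cf\omega^n$.
\end{proof}

\section{Almost big forms that are not big}\label{sec:ex}

For a semipositive form, the potential $0$ has model singularities. For it to be almost big, bigness near the degeneracy locus is enough.

\begin{prop}\label{prop:localbig}
Let $\theta\geq0$ and $Z=\{\theta^n=0\}$. Assume that some neighborhood $U$ of $Z$ carries a quasi-psh $\rho\leq0$ with $\theta+dd^c\rho\geq\delta\omega$, where $\delta>0$. Then $\phi=0$ is almost big.
\end{prop}

\begin{proof}
Fix $\chi\in C_c^\infty(U)$ with $0\leq\chi\leq1$ and $\chi=1$ on an open neighborhood $U'$ of $Z$.

{\bf Condition (A1).} For $0<a\leq1$ put $e_a=\chi^2e^{a\rho}+1-\chi$, so that $0\leq e_a\leq1$. The forms $(\chi^2+s)\,dd^c\log(\chi^2+s)$ are bounded uniformly in $s\in(0,1)$. Writing $(\chi^2+s)e^{a\rho}$ as an exponential and letting $s\to0$, we get $dd^ce_a\geq-C\omega$ on $X$. On $U'$ we also have $dd^ce_a\geq ae_a(\delta\omega-\theta)$.

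The form $\theta$ is Hermitian near $X\setminus U'$. Hence, for small $\eta>0$ and $\tau=\min(1,a\delta)$,
$$\theta+dd^c(\eta e_a)\geq\tau\eta e_a\,\omega\quad\text{on }X.$$
So $(\eta e_a-1,\tau\eta e_a)$ is a barrier. Given $q$, we have $1/e_a\in L^q$ for $a$ small, by the local exponential integrability of $\rho$.

{\bf Condition (A2).} By Theorem \ref{thm:dom}, it suffices to rule out a bounded $\theta$-psh $V$ with $\theta_V^n=0$. Normalize $\inf_XV=0$. We apply Lemma \ref{lem:min} twice, with $u=V$ and $\eta=1$.

For small $\varepsilon>0$, the form $\theta+\varepsilon\,dd^c(1-\chi)$ is Hermitian near the support of $1-\chi$. The lemma with $g=\min(V-\varepsilon(1-\chi),0)$ gives $V\geq\varepsilon$ outside the support of $\chi$.

Next, for $0<s\leq1$ we have $\theta+s\,dd^c\rho\geq s\delta\omega$ on $U$. The function $g=\min(V-\varepsilon-s\rho,0)$ vanishes on $U\setminus\operatorname{supp}\chi$, and we extend it by zero. The lemma gives $V\geq\varepsilon+s\rho$ on $U$. Letting $s\to0$ yields $V\geq\varepsilon$ on $X$, a contradiction.
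\end{proof}

\begin{theorem}\label{thm:example}
For every $n\geq3$ there is a compact complex $n$-fold $X$ with:
\begin{itemize}
\item[(1)] a smooth form $\theta\geq0$ that is not big and has $v_-(\theta)=0$, for which $0$ is almost big;
\item[(2)] a Hermitian form $\theta'$ and an almost big $\phi\in\PSH(X,\theta')$ with analytic and model singularities, such that $\phi$ is not big and $v_{-,\phi}(\theta')=0$.
\end{itemize}
\end{theorem}

\begin{proof}
We first treat $n=3$. The form $\theta$ will degenerate along a curve. Strict positivity near that curve can be restored only by a pole along a piece of surface, and this piece lies in no compact surface.

{\bf Step 1: the manifold.} Let
$$\Omega=\mathbb P^3\setminus\big(\{z_0=z_1=0\}\cup\{z_2=z_3=0\}\big),\qquad\Pi=\{z_0=z_2\}.$$
The plane $\Pi$ has only two points outside $\Omega$. Choose a line $\ell$ and a smooth conic $Q$ in $\Pi\cap\Omega$, and an open set $W\Subset\Omega$ containing both.

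For $R>1$, the map $\gamma[z]=[z_0:z_1:Rz_2:Rz_3]$ generates a free, properly discontinuous action on $\Omega$. The quotient $X_0$ is the classical compact elliptic bundle over $\mathbb P^1\times\mathbb P^1$. Take $R$ so large that $W$ embeds in $X_0$, and let $X$ be the blow-up of $X_0$ along $Q$.

Let $\widehat W\subset X$ be the preimage of $W$, and let $\Sigma\subset\widehat W$ be the strict transform of $\Pi\cap W$. It is isomorphic to $\Pi\cap W$. Let $\Gamma\subset\Sigma$ be the copy of $\ell$. The exceptional divisor cuts $\Sigma$ along $Q$, so
$$\deg\mathcal O_{\widehat W}(\Sigma)|_\Gamma=1-2=-1.$$

Let $\theta\geq0$ be a smooth form that is Hermitian outside $\Gamma$ and has kernel $T_x\Gamma$ at each $x\in\Gamma$. To obtain one, use charts in which $\Gamma=\{y_1=y_2=0\}$, and patch the forms $dd^c|y|^2+|y|^2\omega$ by a partition of unity.

{\bf Step 2: $0$ is almost big.} Give $\mathcal O_{\widehat W}(\Sigma)$ a Hermitian metric whose curvature $\Theta$ is negative on $T\Gamma$. For small $\varepsilon>0$, the form $\theta-\varepsilon\Theta$ is positive definite along $\Gamma$, hence near $\Gamma$. If $\sigma$ is the canonical section, then $\rho=\varepsilon\log|\sigma|$ satisfies $\theta+dd^c\rho\geq\theta-\varepsilon\Theta$. Proposition \ref{prop:localbig} applies.

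{\bf Step 3: no $\theta$-psh function has a positive Lelong number at a point $x\in\Gamma$.} Suppose that $\nu(u,x)=2\nu>0$. By Demailly's regularization theorem \cite{Dem}, for every $\varepsilon>0$ there is a $(\theta+\varepsilon\omega)$-psh function $u'$ with analytic singularities and $\nu(u',x)\geq\nu$. Choose $\varepsilon$ with $\varepsilon\int_\Gamma\omega<\nu$.

The lines of $\Pi$ close to $\ell$ and passing through the image of $x$ lift to curves $\Gamma'\subset\Sigma$ through $x$. Since $\int_\Gamma\theta=0$, these curves satisfy $\int_{\Gamma'}(\theta+\varepsilon\omega)<\nu$. If $u'|_{\Gamma'}$ were not identically $-\infty$, its Lelong number at $x$ would be at most this integral. So $u'\equiv-\infty$ on each $\Gamma'$, and these curves cover a nonempty open subset of $\Sigma$.

Push the analytic set $\{u'=-\infty\}$ down to $X_0$ and lift it to $\Omega$. We obtain a proper $\gamma$-invariant analytic subset of $\Omega$ that contains an open part of $\Pi$. It must contain all the surfaces $\{z_2=R^jz_0\}\cap\Omega$, $j\in\mathbb Z$. As $j\to-\infty$, these accumulate at $[1:0:0:1]\in\Omega$. This contradicts the local finiteness of irreducible components.

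{\bf Step 4: $\theta$ is not big and $v_-(\theta)=0$.} Take coordinates $\zeta$ centered at $x\in\Gamma$. Let $G\leq0$ be quasi-psh, smooth outside $x$, and equal to $\log|\zeta|$ near $x$. If $\theta+dd^c\psi\geq\delta\omega$, then $\psi+\varepsilon G$ is $\theta$-psh for small $\varepsilon>0$, contrary to Step 3. So $\theta$ is not big.

Fix $\varepsilon>0$. The bounded functions $u_j=P_\theta(\varepsilon\max(G,-j))$ decrease, and their limit is at most $\varepsilon G$. By Step 3, $\sup_Xu_j\to-\infty$. Hence, for any small $r>0$, the contact set lies in $\{|\zeta|<r\}$ once $j$ is large. Choose $A$ with $\theta\leq A\,dd^c|\zeta|^2$ near $x$. By Proposition \ref{prop:perron} and (P2), for large $j$,
$$\int_X\theta_{u_j}^3\leq\int_{\{|\zeta|<r\}}\Big(dd^c\big(A|\zeta|^2+\varepsilon\max(\log|\zeta|,-j)\big)\Big)^3=(2Ar^2+\varepsilon)^3.$$
As $r$ and $\varepsilon$ are arbitrary, $v_-(\theta)=0$.

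{\bf Step 5: higher dimensions.} For $n>3$, replace $(X,\theta)$ by $(X\times\mathbb P^{n-3},\theta+\omega_{FS})$. Proposition \ref{prop:localbig} still applies. The new form is not big, as one sees by restricting to a generic slice $X\times\{y\}$. The pull-backs of the $u_j$ show that its lower volume is zero. This proves (1).

{\bf Step 6: a Hermitian reference form.} The map $[z]\mapsto[z_0:z_1]$ induces a holomorphic map $\pi:X\to\mathbb P^1$, which is an isomorphism on $\Gamma$. So $\theta'=\theta+\pi^*\omega_{FS}$ is Hermitian. Put
$$\phi=\log\frac{|z_0|}{\sqrt{|z_0|^2+|z_1|^2}}.$$
Then $\theta'+dd^c\phi=\theta+[D]$, where $D$ is a fiber of $\pi$.

Quasi-psh functions that are bounded above extend across $D$. Hence $u\mapsto u+\phi$ is a bijection from $\PSH(X,\theta)$ onto $\{v\in\PSH(X,\theta'):v\preceq\phi\}$. It preserves non-pluripolar measures and inequalities of the form $\theta+dd^cu\geq h\omega$. So $\phi$ is almost big, is not big, and has zero lower volume. Finally, $\sup_X(u+\phi)\geq\sup_Xu-C$ by $L^1$-compactness, which gives \eqref{model}.
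\end{proof}

\begin{remark}
Condition (A1) does not follow from (A2). Let $X$ be the square of an elliptic curve, with coordinates $(z,w)$, and let $\theta=\omega_z+g(z)\omega_w$. Here $\omega_z,\omega_w$ are flat, and $g\geq0$ is smooth and vanishes only at $z=0$. Let $\psi(z)\leq0$ be a small multiple of the Green function with pole at $0$. Then $(\psi,\varepsilon g)$ is a barrier satisfying (A2) for small $\varepsilon$.

On the other hand, every barrier satisfies $\int h(z,w)\,\omega_w\leq Cg(z)\leq C'|z|^2$ for a.e.\ $z$ near $0$. Hence $1/h\notin L^1$. We have not decided whether (A2) can fail for a potential with model singularities that satisfies (A1).
\end{remark}

\end{document}
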